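\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Symmetry and asymmetry of hypersurfaces with ordered curvature in one direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed embedded hypersurface in $\R^{n+1}$ on which a curvature function is no larger at the top of each vertical chord than at its bottom. For the mean curvature, Li, Yan and Yao showed that $M$ has a horizontal hyperplane of symmetry under a condition on its vertical tangencies. We drop that condition and describe all such $C^2$ hypersurfaces, for the mean curvature and for every elliptic $\sigma_m$-curvature: they are exactly the locally symmetric ones. This proves Li's conjecture for $\sigma_m$, recently established by Ghomi in the convex case, and gives global symmetry for all real analytic $M$. For a general elliptic curvature function we prove symmetry when $M$ is convex and $C^3$. Without convexity, we disprove Li's conjecture for general curvature functions by a smooth counterexample for $\sigma_2/\sigma_1$ in every dimension $n\ge3$.
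\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a compact connected $C^2$ hypersurface without boundary embedded in $\R^{n+1}$, and $G$ is the bounded open set it encloses. We denote by $\nu$ the outer unit normal, by $A=d\nu$ the second fundamental form, and by $\kappa=(\kappa_1,\dots,\kappa_n)$ the principal curvatures. Their $m$-th elementary symmetric function is $\sigma_m$, so that $\sigma_1/n$ is the mean curvature. Aleksandrov \cite{Al} proved that $M$ is a sphere if $\sigma_1$ is constant, and Ros \cite{Ros} proved the same for every $\sigma_m$.

We study the one-directional version of these theorems. Write points as $(x',t)\in\R^n\times\R$, call the $t$-direction vertical, and let $\pi(x',t)=x'$. The set
\[
Z:=\pi\big(\{x\in M:\nu_{n+1}(x)=0\}\big)
\]
is compact, and it has measure zero by Sard's theorem. A \emph{chord} is a component $\{x'\}\times(a,b)$ of the intersection of $G$ with a vertical line. It is \emph{regular} if $x'\notin Z$. The regular chords fill the dense open subset $G_0:=G\setminus\pi^{-1}(Z)$ of $G$. Each component of $G_0$ is the region between the graphs of two $C^2$ functions $a<b$, and we write $\mu:=(a+b)/2$ for the height of the midpoint. Let $F$ be a symmetric function of the principal curvatures.

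\medskip
\noindent\textbf{Main Assumption.} Every regular chord satisfies $F(\kappa(x',b))\le F(\kappa(x',a))$.
\medskip

This is slightly weaker than the assumption in \cite{LN2,Li23}, which concerns all vertical segments in $\overline G$ with endpoints on $M$. Li \cite{Li97} obtained symmetry about a hyperplane $t=c$ when the curvature function extends to a Lipschitz function on $\R^{n+1}$ that is monotone in $t$. Li and Nirenberg \cite{LN1} showed by examples that the Main Assumption alone does not give such a hyperplane. The following additional conditions have therefore been considered.

\medskip
\noindent\textbf{Condition S.} Every vertical tangent hyperplane of $M$ is a supporting hyperplane.

\noindent\textbf{Condition S'.} For some $r>0$, whenever $\nu(\bar x)=(\bar\nu',0)$, the cylinder $|x'-\bar x'-r\bar\nu'|=r$ does not meet $G$.

\noindent\textbf{Condition T.} No vertical line has contact of infinite order with $M$.
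\medskip

Convexity implies S, and S implies S'. Real analyticity implies T. Li and Nirenberg \cite{LN2} proved symmetry for smooth $M$ and concave elliptic $F$ under Condition T together with a local convexity condition in the vertical direction. For the mean curvature, Li, Yan and Yao \cite{LYY} proved symmetry under Condition S'. Li then conjectured that Condition S or S' suffices
\begin{itemize}
\item for $F=\sigma_m$, if $\kappa$ lies in the cone $\Gamma_m=\{\sigma_1>0,\dots,\sigma_m>0\}$ \cite[Conjecture 2]{Li23};
\item for every concave elliptic $F$ \cite[Conjecture 3]{Li23}.
\end{itemize}
He pointed out that both statements were open even for convex $M$. Recently Ghomi \cite{Gh} settled the case of $\sigma_m$ on convex $C^2$ hypersurfaces, using mixed volumes.

Our main theorem assumes nothing about vertical tangencies. We say that $\sigma_m$ is \emph{elliptic on $M$} if $\partial\sigma_m/\partial\kappa_i>0$ on $M$ for all $i$. This always holds for $m=1$, and it holds if $\kappa\in\Gamma_m$ on $M$.

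\begin{thm}\label{thm1}
Let $1\le m\le n$, and let $M$ be a compact connected $C^2$ hypersurface without boundary embedded in $\R^{n+1}$ on which $\sigma_m$ is elliptic. Then the Main Assumption holds for $F=\sigma_m$ if and only if every component of $G_0$ is symmetric about a horizontal hyperplane.
\end{thm}

The examples in \cite{LN1} show that the hyperplanes of different components may differ. In the following cases they coincide.

\begin{cor}\label{cor}
Let $M$ be as in Theorem \ref{thm1} and satisfy the Main Assumption for $\sigma_m$. Then $M$ is symmetric about a hyperplane $t=c$ in each of the following cases:
\begin{enumerate}[(a)]
\item $G_0$ is connected, which is the case under Condition S or S';
\item $M$ is $C^\infty$ and satisfies Condition T, which is the case if $M$ is real analytic.
\end{enumerate}
\end{cor}

Part (a) contains the theorem of \cite{LYY} and proves \cite[Conjecture 2]{Li23}. Part (b) removes the local convexity condition from \cite[Theorem 1]{LN2}.

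For general curvature functions the answer depends on convexity.

\begin{thm}\label{thm2}
Let $\Gamma\subset\R^n$ be open, convex and symmetric, and let $F\in C^2(\Gamma)$ be symmetric with $\partial F/\partial\kappa_i>0$. Let $M$ be of class $C^3$, with $\kappa\in\Gamma$, and satisfy the Main Assumption for $F$. If $M$ is convex, then it is symmetric about a hyperplane $t=c$. The same holds if $M$ satisfies Condition S' and $A\ge0$ in a neighborhood of $\{\nu_{n+1}=0\}$.
\end{thm}

Neither Condition T nor concavity of $F$ is needed here. On the other hand, \cite[Conjecture 3]{Li23} is false, even for the quotient $\sigma_2/\sigma_1$, which is concave and elliptic in $\Gamma_2$.

\begin{thm}\label{thm3}
For every $n\ge3$ there is a $C^\infty$ embedded sphere $M\subset\R^{n+1}$ with $\kappa\in\Gamma_2$ which satisfies Condition S and has no horizontal hyperplane of symmetry, although $F=\sigma_2/\sigma_1$ satisfies $F(\kappa(x',b))\le F(\kappa(x',a))$ whenever $(x',a),(x',b)\in M$ and $a<b$.
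\end{thm}

For general $F$ we do not decide two cases: convex hypersurfaces that are only $C^2$, and nonconvex surfaces with $n=2$. We also note that Ghomi's theorem allows $\sigma_m$ to be degenerate on a convex hypersurface, which Theorem \ref{thm1} does not.

The proofs in \cite{LYY,Gh} differentiate a curvature integral along a deformation that slides the chords. When chords can split, the velocity of such a deformation is discontinuous. We instead fix a horizontal hyperplane and compare $G$ with the union of the vertical segments in $\overline G$ that are centered on it. This set has edges and vertical walls, but its curvature measure has a nonnegative singular part, and the Main Assumption forces that part to vanish. The conclusion of Theorem \ref{thm1} is analogous to Brock's local symmetry for elliptic equations \cite{Br}. For Theorem \ref{thm2} we combine a barrier in the spirit of \cite[Proposition 1]{LN2} with an energy estimate, cut off at the boundary as in \cite{LYY}. Theorem \ref{thm3} exploits the fact that the linearization of $F$ need not be self-adjoint for any weight.

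Section \ref{sec2} collects facts about curvature measures. Theorem \ref{thm1} and Corollary \ref{cor} are proved in Section \ref{sec3}, Theorem \ref{thm2} in Section \ref{sec4}, and Theorem \ref{thm3} in Section \ref{sec5}.

\subsection*{Notations}
We write $\Hn^k$ for Hausdorff measure and $\nabla'$ for the gradient in $x'$. Symmetric bilinear forms are identified with symmetric endomorphisms, and $A|_V$ is the restriction of the form $A$ to a subspace $V$. We let $\Gamma_k(V)$ be the set of forms on $V$ with $\sigma_1,\dots,\sigma_k>0$. By convention $\sigma_0=1$, and $\Gamma_0(V)$ consists of all forms. Positive constants in estimates may change from line to line.

\section{Preliminary properties of curvature measures}\label{sec2}

We use the following standard facts \cite{Ga,CNS}. The set $\Gamma_k(V)$ is a convex cone. It is the component of $\{\sigma_k>0\}$ containing the positive definite forms, and it is stable under adding nonnegative forms. Restriction to a hyperplane maps $\Gamma_k$ into $\Gamma_{k-1}$.

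\begin{lem}\label{lem_cone}
Let $\sigma_m$ be elliptic on $M$ and $1\le j\le m$. If $V\subset T_xM$ has codimension $j$, then $A|_V\in\Gamma_{m-j}(V)$.
\end{lem}

\begin{proof}
It suffices to treat $j=1$ and $m\ge2$. If $V=v^\perp$ with $|v|=1$, then in a principal frame $\sigma_{m-1}(A|_V)=\sum_i v_i^2\,\partial\sigma_m/\partial\kappa_i>0$. The set of pairs $(x,V)$ is connected, and $A$ is positive definite at some point of $M$. The lemma follows.
\end{proof}

A compact set $K\subset\R^{n+1}$ has \emph{positive reach} if, for some $r>0$, every point $y$ within distance $2r$ of $K$ has a unique nearest point $\xi(y)\in K$. By \cite[Theorem 4.8]{Fe}, $S:=\{\dist(\cdot,K)=r\}$ is then a compact $C^{1,1}$ hypersurface, with Lipschitz outer normal $N(y)=(y-\xi(y))/r$. We call $N(y)$ a normal of $K$ at $\xi(y)$. The principal curvatures $k_i$ of $S$ exist almost everywhere and satisfy $k_i\le 1/r$. Define functions $\rho_j$ on $S$ and a signed measure $\Theta_K$ on $\partial K$ by
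\[
\prod_{i=1}^n(1-rk_i+\lambda k_i)=\sum_{j=0}^n\rho_j\lambda^j,
\qquad
\Theta_K(E):=\int_{\xi^{-1}(E)}\rho_mN_{n+1}\,d\Hn^n .
\]
Thus $\Theta_K$ is one of the curvature measures of Federer and Z\"ahle \cite{Fe,Za}, weighted by the vertical component of the normal; see also \cite{HS}. The Lipschitz map $\pi(\xi+\lambda N):S\to\R^n$ has signed Jacobian $N_{n+1}\sum_j\rho_j\lambda^j$. By Stokes' theorem its integral vanishes for every $\lambda$, so
\begin{equation}\label{total}
\Theta_K(\partial K)=0.
\end{equation}

Where $\partial K$ is a smooth hypersurface, $S$ is parallel to it, and
\begin{equation}\label{smooth}
d\Theta_K=\sigma_m\nu_{n+1}\,d\Hn^n .
\end{equation}
Next let $\Lambda\subset\partial K$ be a smooth $(n-1)$-dimensional edge, at whose points $x$ the normals of $K$ form an arc $C_x$. Then $\xi^{-1}(\Lambda)$ is a piece of the tube of radius $r$ around $\Lambda$. If $\ell_1,\dots,\ell_{n-1}$ are the eigenvalues of the second fundamental form $A^\Lambda_N$ of $\Lambda$ with respect to $N$, this tube has curvatures $\ell_i/(1+r\ell_i)$ and $1/r$, and area element $r\prod(1+r\ell_i)\,dN\,d\Hn^{n-1}$. Hence $\rho_0=0$ there, and
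\begin{equation}\label{edge}
d\Theta_K=\Big(\int_{C_x}\sigma_{m-1}(A^\Lambda_N)\,N_{n+1}\,dN\Big)d\Hn^{n-1}\quad\text{on }\Lambda .
\end{equation}

We will use the following standard criterion for positive reach.

\begin{lem}\label{lem_reach}
Let $\mathcal F$ be a compact subset of $C^2_{\rm loc}(\R^{n+1})$, and suppose that $K=\{x:\phi(x)\le0\text{ for all }\phi\in\mathcal F\}$ is compact. For $x\in\partial K$ let $\mathcal N(x)$ be the convex hull of $\{\nabla\phi(x):\phi\in\mathcal F,\ \phi(x)=0\}$. If $0\notin\mathcal N(x)$ for all $x\in\partial K$, then $K$ has positive reach, and its normals at $x$ are the vectors $p/|p|$ with $p\in\mathcal N(x)$.
\end{lem}

\begin{proof}
By compactness and Taylor's formula, $|p|\ge c$ and $p\cdot(z-x)\le C|z-x|^2$ for all $x\in\partial K$, $p\in\mathcal N(x)$ and $z\in K$. So $x$ is the unique nearest point of $K$ to $x+sp/|p|$ for $0<s<c/(2C)$. Conversely, if $x$ is a nearest point to some $y\notin K$, then $y-x$ is a positive multiple of an element of $\mathcal N(x)$, by John's multiplier rule \cite{Jo}.
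\end{proof}

\section{Symmetry for the $\sigma_m$-curvature}\label{sec3}

We first prove an inequality for smooth hypersurfaces in general position. It does not use the Main Assumption.

\begin{prop}\label{prop_key}
Let $M$ be $C^\infty$, let $\sigma_m$ be elliptic on $M$, and let $c\in\R$. Assume that
\begin{enumerate}[(G1)]
\item on each vertical line, the convex hull of the horizontal normals of $M$ does not contain $0$;
\item the hyperplane $t=c$ is transversal to $M$, and $c$ is a regular value of $\mu$ on $G_0$.
\end{enumerate}
Let $\Lambda$ be the set of upper endpoints of the regular chords with $\mu=c$. For $x\in\Lambda$, let $C_x$ be the short arc joining the normals at $x$ of $M$ and of its mirror image in $t=c$. Then
\begin{equation}\label{key}
\int_{\R^n\setminus Z}\sum_{\mu>c}\big[\sigma_m(x',b)-\sigma_m(x',a)\big]dx'
\ \ge\ \int_\Lambda\int_{C_x}\sigma_{m-1}(A_N^\Lambda)N_{n+1}\,dN\,d\Hn^{n-1},
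\end{equation}
where the sum is over the chords above $x'$. The integrand on the right is positive.
\end{prop}

\begin{proof}
Let $c=0$. By (G2), $M$ and its mirror image cross transversally along $\Lambda$. Let $\nu_1,\nu_2$ be their normals and $A_1,A_2$ their second fundamental forms. If $N=\alpha_1\nu_1+\alpha_2\nu_2\in C_x$, then $N_{n+1}>0$ and
\begin{equation}\label{edgeform}
A_N^\Lambda=(\alpha_1A_1+\alpha_2A_2)|_{T\Lambda}\in\Gamma_{m-1}(T\Lambda)
\end{equation}
by Lemma \ref{lem_cone}. This proves the last assertion.

Choose a smooth function $\psi$ with $G=\{\psi<0\}$, $M=\{\psi=0\}$ and $\nabla\psi\ne0$ on $M$. We compare the sets
\[
L:=\overline G\cap\{t\ge0\},\qquad
K:=\{(x',t):t\ge0,\ \psi(x',\theta t)\le0\text{ for all }|\theta|\le1\}.
\]
Lemma \ref{lem_reach} applies to $L$ by transversality. For $K$ we take the family consisting of $-t$ and the functions $\psi(x',\theta t)$. Suppose that $(x',t)\in\partial K$, $t>0$, and $\psi(x',\theta t)=0$. The corresponding gradient is
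\begin{equation}\label{grad}
\big(\nabla'\psi(x',\theta t),\ \theta\,\partial_t\psi(x',\theta t)\big).
\end{equation}
If $|\theta|<1$, then $\theta t$ is a local maximum of $\psi(x',\cdot)$, so $\partial_t\psi(x',\theta t)=0$. If $|\theta|=1$, the last component of \eqref{grad} is nonnegative. Thus a vanishing convex combination of such gradients would involve only horizontal normals of $M$, contrary to (G1). At $t=0$, the only possible gradients are $-e_{n+1}$ and, on $\Sigma:=M\cap\{t=0\}$, the vectors $(\nabla'\psi,\theta\partial_t\psi)$, where $\nabla'\psi\neq0$. So Lemma \ref{lem_reach} applies to $K$ too. Moreover, the normals of $K$ satisfy $N_{n+1}\ge0$ at points with $t>0$.

The sets $K$ and $L$ have the same flat base, whose interior carries no curvature. Along $\Sigma$, the normals of $L$ form the arc from $-e_{n+1}$ to $\nu$, and those of $K$ form the arc from $-e_{n+1}$ to $(\nu',|\nu_{n+1}|)$. If these arcs differ, they do so by an arc symmetric under $N_{n+1}\mapsto-N_{n+1}$. As $\Sigma$ is horizontal, the integrand of \eqref{edge} is odd under this reflection. Hence $\Theta_K(\Sigma)=\Theta_L(\Sigma)$, and \eqref{total} and \eqref{smooth} give
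\begin{equation}\label{flux}
\Theta_K(\{t>0\})=\int_{M\cap\{t>0\}}\sigma_m\nu_{n+1}\,d\Hn^n
=\int\Big[\sum_{b>0}\sigma_m(x',b)-\sum_{a>0}\sigma_m(x',a)\Big]dx'.
\end{equation}

From now on $S$, $\xi$, $N$, $\rho_j$ refer to $K$. Split $\xi^{-1}(\{t>0\})$, up to a null set, into the part $S_0$ where $\rho_0>0$ and the part $S_1$ where $\rho_0=0$. The map $\pi\circ\xi$ has Jacobian $\rho_0N_{n+1}$. By the area formula, $N_{n+1}=0$ almost everywhere on the part of $S_0$ that it maps into the null set $Z\cup\pi(\Sigma)\cup\pi(\Lambda)$. Over any other $x'$, the set $\partial K\cap\{t>0\}$ is empty unless there is a chord with $a<0<b$. In that case it is the single point $t=\min(b,-a)$, near which $\partial K$ is a piece of $M$ or of its mirror image. Therefore
\[
\int_{S_0}\rho_mN_{n+1}\,d\Hn^n
=\int\Big[\sum_{a<0<b,\ \mu<0}\sigma_m(x',b)+\sum_{a<0<b,\ \mu>0}\sigma_m(x',a)\Big]dx'.
\]
Subtracting this from \eqref{flux}, we obtain the identity
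\begin{equation}\label{identity}
\int\sum_{\mu>0}\big[\sigma_m(x',b)-\sigma_m(x',a)\big]dx'=\int_{S_1}\rho_mN_{n+1}\,d\Hn^n.
\end{equation}
Near $\Lambda$ we have $K=\{t\le\min(b,-a)\}$. So by \eqref{edge}, the part $\xi^{-1}(\Lambda)$ of $S_1$ contributes exactly the right side of \eqref{key}. It remains to prove the following.

\medskip
\noindent\textbf{Claim.} $\rho_m\ge0$ almost everywhere on $S_1$.
\medskip

\noindent\emph{Proof of the Claim.} Fix $y\in S_1$ at which $N$ is differentiable with symmetric differential. Exactly $j\ge1$ of the $k_i$ equal $1/r$. The other principal directions span the image $V$ of $d\xi=I-r\,dN$. Let $B$ be the form on $V$ with these eigendirections and with eigenvalues $k_i/(1-rk_i)$. If $j>m$, then $\rho_m=0$. Otherwise
\[
\rho_m=r^{-j}\sigma_{m-j}(B)\prod_{k_i<1/r}(1-rk_i),
\]
and it suffices to show that $B\in\Gamma_{m-j}(V)$.

Let $x=\xi(y)=(x',t)$. By Lemma \ref{lem_reach}, $N(y)$ is a finite combination, with coefficients $\lambda_l>0$, of gradients \eqref{grad} belonging to values $\theta_l$. Put
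\[
\psi_l(z',s):=\psi\big(z',\theta_lt\pm(s-t)\big),
\]
with the sign $+$ if $\theta_l\ge0$ and $-$ otherwise. Then $\psi_l(x)=0$, $\psi_l\le0$ on $K$ near $x$, and $N(y)=\sum\lambda_l\nabla\psi_l(x)$. Since $\psi_l\circ\xi$ has a local maximum at $y$, the space $V$ is tangent to $\{\psi_l=0\}$. This hypersurface is congruent to $M$, so Lemma \ref{lem_cone} gives $\nabla^2\psi_l(x)|_V\in\Gamma_{m-j}(V)$.

Take a curve $y_s=y+sv+o(s)$ in $S$, and let $w=d\xi(v)$. We have
\begin{align*}
N(y)\cdot(y_s-y)&=-\tfrac{s^2}{2}\,dN(v)\cdot v+o(s^2),\\
N(y)\cdot(N(y_s)-N(y))&=-\tfrac{s^2}{2}\,|dN(v)|^2+o(s^2).
\end{align*}
As $\xi(y_s)=y_s-rN(y_s)$, it follows that $N(y)\cdot(\xi(y_s)-x)=-\frac{s^2}2B(w,w)+o(s^2)$. Hence
\[
0\ge\sum_l\lambda_l\psi_l(\xi(y_s))=\frac{s^2}{2}\Big(\sum_l\lambda_l\nabla^2\psi_l(x)(w,w)-B(w,w)\Big)+o(s^2).
\]
Thus $B\ge\sum\lambda_l\nabla^2\psi_l(x)|_V$, and so $B\in\Gamma_{m-j}(V)$. This proves the Claim and the proposition.
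\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If the components of $G_0$ are symmetric, then the two endpoints of a regular chord have the same principal curvatures, and the Main Assumption holds. Conversely, suppose that the Main Assumption holds and that $\nabla\mu\ne0$ on some regular chord. Let $c$ be the height of its midpoint.

Take a $C^2$ defining function $\psi$ of $G$ that equals $1$ outside a ball, and smooth functions $\psi_i\to\psi$ in $C^2(\R^{n+1})$. By Sard's theorem we can choose $\ell_i\to0$ such that $\ell_i$ is a regular value of all the functions
\[
(x',s_1,\dots,s_k,\lambda)\mapsto\sum_{l=1}^k\lambda_l\psi_i(x',s_l)
\quad\text{on }\R^n\times\R^k\times\Big\{\sum\lambda_l=1\Big\},\qquad k\ge1.
\]
The hypersurfaces $M_i:=\{\psi_i=\ell_i\}$ converge to $M$ in $C^2$. For large $i$ they are therefore connected, and $\sigma_m$ is elliptic on them. They satisfy (G1), since a failure of (G1) would give a critical point with value $\ell_i$. Using Sard's theorem again, choose $c_i\to c$ for which $M_i$ satisfies (G2). We apply \eqref{key} to $M_i$ and $c_i$.

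Near the chosen chord, the endpoint functions of $M_i$ converge in $C^2$ to those of $M$. By the implicit function theorem, the corresponding piece of $\Lambda_i$ has area bounded below. On this piece the length of $C_x$ and the component $N_{n+1}$ are bounded below. So is $\sigma_{m-1}(A_N^{\Lambda_i})$, by \eqref{edgeform} and Lemma \ref{lem_cone} for $M$. Hence the right side of \eqref{key} is at least a positive constant independent of $i$.

The left side is at most
\[
I_i:=\int\sum_{\text{chords of }M_i}\big[\sigma_m(x',b)-\sigma_m(x',a)\big]_+dx'.
\]
Let $\ep>0$. Since $Z$ is null, it has an open neighborhood $U$ with $\int_{M\cap\pi^{-1}(\overline U)}|\nu_{n+1}|<\ep$. The same bound holds for $M_i$ when $i$ is large, so the chords over $U$ contribute at most $C\ep$ to $I_i$. Over $\R^n\setminus U$ the vertical lines are uniformly transversal to $M$, and the sheets of $M_i$ converge to those of $M$ uniformly in $C^2$. By the Main Assumption, the contribution of these chords tends to zero. Thus $I_i\to0$, a contradiction. We conclude that $\mu$ is constant on each component of $G_0$.
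\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) If $G_0$ is connected, it is symmetric, and so is its closure $\overline G$. Under Condition S or S', no vertical tangent line meets $G$, so $G_0=G$ is connected.

(b) Let $\psi$ be the signed distance to $M$, negative in $G$. It is smooth near $M$, and by Condition T it has finitely many zeros, each of finite order, on every vertical line.

We claim that every endpoint of every chord is a zero of odd order. If not, let $p$ be the highest endpoint of even order on some vertical line. Then $\psi<0$ on both sides of $p$, so $p$ is the lower endpoint of a chord. The upper endpoint $q$ of this chord has odd order, so $\psi>0$ just above $q$. Choose points $p_i\to p$ outside $\overline G\cup\pi^{-1}(Z)$. Over $\pi(p_i)$ there are regular chords whose endpoints converge to $p$ and $q$. By Theorem \ref{thm1}, a reflection in a horizontal hyperplane carries $\psi$ near one endpoint of such a chord to $\psi$ near the other. In the limit, $\partial_t^k\psi(q)=(-1)^k\partial_t^k\psi(p)$ for every $k$. So $p$ and $q$ have the same order, a contradiction.

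Thus $\psi$ changes sign at both ends of every chord. Consequently the midpoint height of the chord through a point is a continuous function $\mu$ on all of $G$. It is locally constant on $G_0$.

Near a vertical tangency of order $k+1$, the equations $\psi=\partial_t^k\psi=0$ define a smooth $(n-1)$-dimensional manifold. Indeed, at that point $\nabla\psi$ is horizontal and nonzero, while $\nabla\partial_t^k\psi$ is not horizontal. So $Z$ is covered by countably many smooth images of $(n-1)$-manifolds. By Sard's theorem, almost every line of a given direction in $\R^n$ meets $Z$ in a countable set. On a horizontal segment in $G$ over such a line, $\mu$ is continuous and takes countably many values, so it is constant. By continuity $\mu$ is constant on all horizontal segments in $G$. It is also constant on vertical ones, and hence on $G$.
\end{proof}

\section{General curvature functions on convex hypersurfaces}\label{sec4}

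We regard $F$ also as a function of symmetric matrices. Its domain is then convex \cite{Da}, it is $C^2$ \cite{Ba}, and its derivative $F'$ is positive definite. We write $F[w]$ for its value on the graph of a function $w(x')$, oriented by the upward normal.

\begin{proof}[Proof of Theorem \ref{thm2}]
It suffices to prove the second statement. Let $R=\pi(M)$. By \cite[Proposition 2]{LYY}, Condition S' implies that $\partial R$ is $C^{1,1}$, that $Z=\partial R$, and that $M$ consists of two graphs over the connected set $R^\circ$ together with a part over $\partial R$. On the latter part $\nu$ is the horizontal outer normal of $\partial R$. Write
\[
G=\{(x',t):x'\in R^\circ,\ -g(x')<t<f(x')\},\qquad R_\delta=\{x'\in R:\dist(x',\partial R)>\delta\}.
\]
The Main Assumption says that $F[f]\le F[g]$. By compactness of $M$, as $x'\to\partial R$ the upward normals of the graphs of $f$ and $g$ become horizontal and their difference tends to zero, both uniformly.

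Suppose that $f-g$ is not constant. Near an interior maximum point, the mean value theorem shows that $f-g$ is a subsolution of a linear elliptic equation with no zeroth order term. By the strong maximum principle,
\begin{equation}\label{smp}
\sup_{R_\delta}(f-g)<\sup_{R^\circ}(f-g)\quad\text{for all small }\delta>0.
\end{equation}
Let $g_\ep:=g-\ep e^g$. Its graph lies on the hypersurface $M_\ep$ obtained by reflecting $M$ in $t=0$ and applying $t\mapsto t-\ep e^t$. This is a closed $C^3$ hypersurface with the same projection $R$ and the same normals over $\partial R$. Put $h=(1+|\nabla g|^2)^{-1/2}$ and $h_\ep=(1+|\nabla g_\ep|^2)^{-1/2}$.

\medskip
\noindent\textbf{Claim 1.} For all small $\delta$ and $\ep$, we have $F[g_\ep]\ge F[g]+c\ep h_\ep$ in $R^\circ\setminus R_\delta$.
\medskip

\noindent\emph{Proof of Claim 1.} Let $\lambda=1-\ep e^g$, and let $\mathrm I$, $\mathrm{II}$ be the fundamental forms of the graph of $g$. Those of the graph of $g_\ep$ are
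\[
\mathrm I_\ep=|dx'|^2+\lambda^2dg^2\le\mathrm I,\qquad
\mathrm{II}_\ep=\beta\,\mathrm{II}+\ep e^gh_\ep\,dg^2,\qquad \beta=\lambda h_\ep/h.
\]
Here $\beta^{-2}=1+(\lambda^{-2}-1)h^2$, so $|\beta-1|\le C\ep h^2$. For small $\delta$ we have $\mathrm{II}\ge0$, and hence $\mathrm{II}_\ep\ge0$. By the min-max principle, the eigenvalues of $\mathrm{II}_\ep$ relative to $\mathrm I_\ep$ are at least those relative to $\mathrm I$. The form $dg^2$ is nonnegative and has trace $1-h^2$ relative to $\mathrm I$. Therefore
\[
F[g_\ep]\ge F[g]+c\ep h_\ep(1-h^2)-C\ep h^2.
\]
Since $h\le h_\ep$ and $h$ is small near $\partial R$, Claim 1 follows.

\medskip
Fix $\delta$ small and then $\ep$ small, so that Claim 1 holds and, by \eqref{smp}, the function $u:=f-g_\ep$ satisfies
\[
\sup_{R_\delta}u<u^*:=\sup_{R^\circ}u.
\]
Let $\nu_1,\nu_2$ be the upward normals of the graphs of $f,g_\ep$, and let $h_1,h_2=h_\ep$ be their vertical components. Set
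\[
d:=|\nu_1-\nu_2|,\qquad Q:=d^2\Big(\frac1{h_1}+\frac1{h_2}\Big).
\]
Our choice of $\delta$ and $\ep$ makes $d$ as small as we wish in $R^\circ\setminus R_\delta$. Also $d\to0$ uniformly at $\partial R$.

\medskip
\noindent\textbf{Claim 2.} There is a $C^1$ vector field $X$ on $R^\circ\setminus\overline{R_\delta}$ such that
\[
|X|\le Cd,\qquad X\cdot\nabla u\ge cQ,\qquad \dv X\ge F[g_\ep]-F[f]-C(d+Q).
\]

\noindent\emph{Proof of Claim 2.} Regard the second fundamental forms of the two graphs as matrices $A_i$ on $\R^{n+1}$ with $A_i\nu_i=0$. Since $d$ is small, $A_2|_{\nu_1^\perp}$ lies in the domain of $F$, and $F(A_2|_{\nu_1^\perp})=F[g_\ep]+O(d)$. Define
\[
P:=\int_0^1F'\big(((1-s)A_1+sA_2)|_{\nu_1^\perp}\big)\,ds,\qquad B:=P+\nu_1\otimes\nu_1,
\]
where $P$ is extended by $P\nu_1=0$. Then $B$ is uniformly positive definite, and
\begin{equation}\label{mvt}
\tr\big(P(A_2-A_1)\big)=F[g_\ep]-F[f]+O(d).
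\end{equation}
As $M$ and $M_\ep$ are $C^3$, the matrix $B$ is a function of the two points $(x',f)$ and $(x',g_\ep)$ with bounded $C^1$ norm. Hence there are bounded matrices $B_1,B_2$ with
\begin{equation}\label{dB}
\partial_iB=B_1\,\partial_if+B_2\,\partial_ig_\ep+O(1).
\end{equation}
Let $\Phi_B(\zeta)=\sqrt{B\zeta\cdot\zeta}$, and set
\[
Y:=D\Phi_B(\nu_2)-D\Phi_B(\nu_1),\qquad X:=\pi Y.
\]
Clearly $|X|\le Cd$. Since $\Phi_B$ is a Euclidean norm, $Y\cdot\nu_2\ge cd^2$ and $-Y\cdot\nu_1\ge cd^2$. Together with $(\nabla u,0)=\nu_2/h_2-\nu_1/h_1$, this gives $X\cdot\nabla u\ge cQ$.

To compute $\dv X$, first hold $B$ fixed. The differential $D^2\Phi_B(\nu_i)A_i$ of $D\Phi_B(\nu_i)$ maps the tangent space $\nu_i^\perp$ to itself, and $\pi$ identifies this space with $\R^n$. Thus
\[
\dv\pi D\Phi_B(\nu_i)=\tr\big(D^2\Phi_B(\nu_i)A_i\big).
\]
We have $D^2\Phi_B(\nu_1)=P$ and $D^2\Phi_B(\nu_2)=P+O(d)$. By \eqref{mvt}, these terms contribute $F[g_\ep]-F[f]+O(d)$.

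The derivative of $Y$ with respect to $B$ in a bounded direction has the form $\dot Y=D\dot\Phi(\nu_2)-D\dot\Phi(\nu_1)$, where $\dot\Phi$ is smooth and homogeneous of degree one. By Euler's identity and Taylor's formula, $|\dot Y|\le Cd$ and $|\dot Y\cdot\nu_i|\le Cd^2$. Therefore
\[
|\pi\dot Y\cdot\nabla f|=|\dot Y_{n+1}-\dot Y\cdot\nu_1/h_1|\le C(d+Q),
\]
and likewise for $\nabla g_\ep$. By \eqref{dB}, the derivatives of $B$ contribute $O(d+Q)$ to $\dv X$. This proves Claim 2.

\medskip
Since $d\le\sqrt{Qh_2}$, the two claims give $\dv X\ge c'h_2-C'Q$ with $c'>0$. Choose $k$ with $\sup_{R_\delta}u<k<u^*$ and $C'(u^*-k)\le c$, where $c$ is the constant in Claim 2. On the nonempty open set $\{u>k\}$ we then have
\begin{equation}\label{pos}
\dv\big((u-k)X\big)\ge cQ+(u-k)(c'h_2-C'Q)\ge c'(u-k)h_2>0.
\end{equation}
Let $\phi_\eta$ be a cut-off function with values in $[0,1]$, equal to $1$ on $R_{2\eta}$ and to $0$ outside $R_\eta$, with $|\nabla\phi_\eta|\le C/\eta$. Integration by parts gives
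\[
\int_{\{u>k\}}\phi_\eta\dv\big((u-k)X\big)\,dx'
=-\int(u-k)_+X\cdot\nabla\phi_\eta\,dx'
\le\frac C\eta\,|R\setminus R_{2\eta}|\sup_{R^\circ\setminus R_{2\eta}}d.
\]
The right side tends to zero as $\eta\to0$, contradicting \eqref{pos}. So $f-g$ is constant, and $M$ is symmetric.
\end{proof}

\section{A counterexample for $\sigma_2/\sigma_1$}\label{sec5}

In this section $n\ge3$ and $F=\sigma_2/\sigma_1$. The counterexample will be very close to a cylinder near its vertical tangencies. Let $\Sigma\subset\R^n$ be a smooth closed hypersurface with positive principal curvatures. The curvatures of $\R\times\Sigma$ lie in $\Gamma_2$. On this cylinder $F'=\alpha\oplus P$, where the function $\alpha>0$ corresponds to the vertical direction and $P$ is a positive definite endomorphism of $T\Sigma$. For a tangent vector field $Y$ on $\Sigma$, put
\[
\mathcal DY:=\alpha^{-1}\tr(P\nabla Y).
\]
For $F=\sigma_m$ the tensor $P$ would be divergence free, and $\mathcal DY$ could not be positive everywhere. The quotient behaves differently.

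\begin{lem}\label{lem_Y}
There is a small perturbation $\Sigma$ of an ellipsoid which carries a smooth vector field $Y$ with $\mathcal DY>0$ everywhere.
\end{lem}

\begin{proof}
Suppose that $\Sigma$ has no such field. By the Hahn--Banach theorem there is a nonzero measure $\varrho\ge0$ with $\int\tr(P\nabla Y)\,d\varrho=0$ for all $Y$. In the sense of distributions this means
\[
\nabla\varrho=-\varrho\,\omega,\qquad\omega:=P^{-1}\dv P.
\]
This equation forces $\varrho$ to be a smooth function, and then to vanish nowhere. So $\omega$ is a gradient. It therefore suffices to find $\Sigma$ and a closed curve on which $\oint\omega\ne0$.

Let $\Sigma$ be invariant under the orthogonal group of the last $p:=n-2$ coordinates, and let $\mathcal C$ be its intersection with the $(x_1,x_2)$-plane. Along $\mathcal C$ the principal curvatures are $k$, in the direction of $\mathcal C$, and $q$, with multiplicity $p$. With $A$ now the second fundamental form of $\Sigma$,
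\[
P=(1-\sigma_2/\sigma_1^2)I-A/\sigma_1.
\]
On $\mathcal C$ we have $\sigma_1=k+pq$, and the eigenvalue of $P$ in the direction of $\mathcal C$ is $P_1=p(p+1)q^2/(2\sigma_1^2)$. By the Codazzi equation $\dv A=d\sigma_1$, the restriction of $\dv P$ to $\mathcal C$ is $dP_1-p\,dq/\sigma_1$. Hence
\[
\oint_{\mathcal C}\omega=-\frac{2}{p+1}\oint_{\mathcal C}\frac{(k+pq)\,dq}{q^2}=-\frac2{p+1}\oint_{\mathcal C}\frac{dk}{q}.
\]
Start from an ellipsoid for which $k$ is not constant, and add to its quadratic defining function a small term $w(x_1,x_2)(x_3^2+\dots+x_n^2)$. This leaves $\mathcal C$ and $k$ unchanged, and it changes $q$ by an arbitrary small smooth function. So the last integral can be made nonzero.
\end{proof}

Fix this $\Sigma$. The next lemma solves the linearized problem. We say that a quantity is $\widetilde O(w)$ if it is bounded by $Ct^{-C}w$ for some $C$.

\begin{lem}\label{lem_lin}
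There are $\gamma,t_0>0$ and smooth functions $h>0$ and $\tau<0$ on $(0,t_0]\times\Sigma$ with the following properties, where $E:=e^{-\gamma/t}$. We have $h\le CE^{1/2}$ and $cE\le-\tau\le CE$. Every derivative of $h$ is $\widetilde O(E^{1/2})$, every derivative of $\tau$ is $\widetilde O(E)$, and
\begin{equation}\label{lin}
\partial_t(h^2\partial_t\tau)+\mathcal D(h^2\nabla_\Sigma\tau)\ge cE^2.
\end{equation}
\end{lem}

\begin{proof}
Let $y_1,\dots,y_n$ be the coordinate functions on $\Sigma$, and let $Y_i$ be the Euclidean components of the field $Y$. Then $Y=\sum(C+Y_i)\nabla y_i+C\nabla(-\sum y_i)$. For large $C$ this has the form
\[
Y=\sum_{j=0}^{n}H_j\nabla T_j,\qquad H_j>0.
\]
Extend $H_j,T_j$ periodically to all $j\in\mathbb Z$. The idea is to realize the terms of this sum one after another, in thin layers separated by layers where $h$ is much smaller.

We use the variable $\theta=1/t$ and the intervals $I_j=[j,j+\frac12]$. Choose smooth $1$-periodic functions $\chi,\eta\ge0$ of $\theta$ with mean $1$, such that $\chi$ vanishes exactly on $\bigcup I_j$ and $\eta$ is supported in the interior of $\bigcup I_j$. Put $H(\theta,y)=\eta(\theta)H_j(y)$ for $j\le\theta\le j+1$, so that $\chi H=0$. Let $T(\theta,y)$ be smooth, $(n+1)$-periodic in $\theta$, and equal to $T_j$ for $\theta$ near $I_j$.

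The mean of $\mathcal D(H\nabla_\Sigma T)$ over a period is $\mathcal DY/(n+1)\ge c_0>0$. So there is a smooth periodic function $K(\theta,y)\ge1$ with
\[
\partial_\theta K+\mathcal D(H\nabla_\Sigma T)\ge c_0 .
\]
Choose $\gamma>0$ with $2\gamma\chi K\le c_0/2$. Then choose $T^*>\max T$ so large that the smooth periodic function $W:=\partial_\theta T/\chi+\gamma(T^*-T)$ is positive. Let $\mathcal E=\exp(-\gamma\int_0^\theta\chi)$, which is comparable to $E$. For a small $\ep>0$ define
\[
\tau:=\mathcal E\,(T-T^*)-\int_\theta^\infty\frac{\mathcal EK}{s^4(H+\ep)}\,ds,
\qquad
h^2:=\mathcal E\Big(H+\frac{\ep}{1+\ep\theta^4\chi W/K}\Big).
\]
The asserted bounds follow from these formulas, since $h^2/\mathcal E$ lies between $c\,\theta^{-4}$ and $C$.

We have $\partial_\theta\tau=\mathcal E\big(\chi W+\theta^{-4}K/(H+\ep)\big)$. Considering separately the cases $\chi=0$ and $H=0$, we find that $J:=\theta^4h^2\partial_\theta\tau$ equals $\mathcal E^2K$. Hence
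\[
\partial_t(h^2\partial_t\tau)=\partial_\theta J-2J/\theta=\mathcal E^2\big(\partial_\theta K-2\gamma\chi K-2K/\theta\big).
\]
Moreover, $h^2/\mathcal E=H+O(\ep)$ in $C^1(\Sigma)$, uniformly in $\theta$, and $\tau/\mathcal E=T-T^*+O_\ep(\theta^{-4})$ in $C^2(\Sigma)$. So the left side of \eqref{lin} is at least $\mathcal E^2\big(c_0/2-C\ep-C_\ep/\theta\big)$. It remains to choose first $\ep$ and then $t_0$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We first construct a symmetric hypersurface, and then slide its upper half vertically.

Write $\Sigma=\{\varphi=1\}$ with $\varphi$ smooth and uniformly convex. Let $\beta\ge0$ be a smooth even convex function vanishing exactly on $[-1,1]$, and set $M_0=\{\varphi(x')+\beta(t)=1\}$. Its principal curvatures are nonnegative and at least $n-1\ge2$ of them are positive, so they lie in $\Gamma_2$.

Near $\R\times\Sigma$ use the coordinates $(t,y,z)$, where $y\in\Sigma$ and $z$ is the inward distance from the cylinder. For a small $\delta_0>0$ and $|t|\le1+2\delta_0$, the hypersurface $M_0$ is a graph $z=u_0(|t|,y)$, with $u_0=0$ for $t\le1$ and $\partial_tu_0>0$ for $t>1$. Extend $h$ to a smooth positive function for $0<t\le2$, and put $u(t,y)=\int_0^th(s,y)\,ds$. Let $\zeta(t)$ be a cut-off function equal to $1$ on $[0,1+\delta_0]$ and to $0$ near $1+2\delta_0$. Replace the graph of $u_0$ by that of $u_0+\zeta u$, evaluated at $|t|$.

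Lemma \ref{lem_lin} remains valid if $h$ is multiplied by a small constant. After doing so we obtain a symmetric embedded sphere $M_1$ with $\kappa\in\Gamma_2$, whose tangent plane is vertical exactly on $\Sigma\times\{0\}$. It is smooth because $u$ vanishes to infinite order at $t=0$. For $|t|\le1$ it is the graph $z=u(|t|,y)$.

Let $\Xi$ be smooth, convex and nondecreasing, with $\Xi(s)=s$ for $s\ge-\frac12$ and $\Xi$ constant for $s\le-2$. For small $\delta>0$ put
\[
\phi:=\delta\,\Xi(\tau/\delta),\qquad v(t,y):=u(t-\phi(t,y),y).
\]
The function $\phi$ equals a negative constant $\phi_0$ outside the set $\{E\le C\delta\}$, which shrinks to $t=0$ as $\delta\to0$. It satisfies $|\phi|\le CE$, and each of its derivatives is $\widetilde O(E)$, uniformly in $\delta$. In particular $\phi\to0$ in $C^\infty$.

Define $M$ by keeping the lower half of $M_1$, replacing the graph of $u$ by that of $v$ for small $t>0$, and translating the rest of the upper half vertically by $\phi_0$. For small $\delta$ this is a smooth embedded sphere with $\kappa\in\Gamma_2$. Its tangent plane is vertical exactly on $\Sigma\times\{0\}$, and $\pi(M)$ is the convex body bounded by $\Sigma$. So Condition S holds. Each vertical line meets $M$ at most twice. The midpoint height of the chords is $\phi/2$, which is not constant, so $M$ has no horizontal hyperplane of symmetry.

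It remains to compare the curvatures. They agree at the two ends of a chord in the translated part. Elsewhere we must show that the value $F_v$ on the graph of $v$ at $(t,y)$ is at most the value $F_u$ on the graph of $u$ at $(t-\phi,y)$.

On a graph $z=w$, the curvature function is a smooth function of $(y,w,\nabla w,\nabla^2w)$, where $\nabla$ is the product connection of $\R\times\Sigma$. The linearization of the second fundamental form at $w=0$ is $\nabla^2w+A^2w$. So at the zero jet the derivative of this function is $\alpha\oplus P$ with respect to $\nabla^2w$, and zero with respect to $\nabla w$. The two jets being compared have the same $y$ and $z$, and they are $\widetilde O(E^{1/2})$. By the mean value theorem,
\[
F_v-F_u=\tr\big(\widetilde P(\nabla^2v-\nabla^2u)\big)+\widetilde O\big(E^{1/2}|\nabla v-\nabla u|\big),
\qquad\widetilde P=\alpha\oplus P+\widetilde O(E^{1/2}),
\]
and $\widetilde P>0$ for small $t$. As in \cite[Section 2]{LN2}, the chain rule gives
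\[
\nabla v-\nabla u=-h\nabla\phi,\qquad
\nabla^2v-\nabla^2u=-h\nabla^2\phi-\nabla h\otimes\nabla\phi-\nabla\phi\otimes\nabla h+\partial_th\,\nabla\phi\otimes\nabla\phi,
\]
where $u$, $h$ and their derivatives are evaluated at $(t-\phi,y)$. Here
\[
\nabla\phi=\Xi'\nabla\tau,\qquad\nabla^2\phi=\Xi'\nabla^2\tau+\delta^{-1}\Xi''\,\nabla\tau\otimes\nabla\tau,
\]
with $0\le\Xi'\le1$ and $\Xi''\ge0$. The term containing $\Xi''$ contributes a nonpositive amount to $F_v-F_u$. In the other terms we may evaluate $h$ and $\nabla h$ at $(t,y)$, which changes them by $\widetilde O(E^{3/2})$. Collecting the errors and using \eqref{lin}, we obtain
\begin{align*}
F_v-F_u&\le-\Xi'\Big[\frac{\alpha}{h}\Big(\partial_t(h^2\partial_t\tau)+\mathcal D(h^2\nabla_\Sigma\tau)\Big)+\widetilde O(E^2)\Big]\\
&\le-\Xi'\big[cE^{3/2}-Ct^{-C}E^2\big],
\end{align*}
with constants independent of $\delta$. The last bracket is positive for small $t$, and hence on the support of $\Xi'(\tau/\delta)$ once $\delta$ is small. Thus $F_v\le F_u$, and the proof is complete.
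\end{proof}

\end{document}
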